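\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Trace equivalence in dimension three]{Trace equivalence for positive words \\[1mm] in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
Traces of $2\times 2$ matrices do not determine a positive word up to rotation, and it is an open problem whether traces of $3\times 3$ matrices do. We prove that they do for every word that is not scalar along a hypersurface of tuples of $2\times 2$ matrices. Nothing is assumed about the length, the letter counts or the vanishing of Fourier coefficients of the word. The exceptional words remain unsettled. The proof extracts relations of order four from $3\times3$ matrices by means of a degenerating Jordan block, and solves them modulo $2$.
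\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the free group on a finite alphabet $A$ with at least two letters. Two elements of $F$ are \emph{$\SL_d$-trace equivalent} if they have the same trace under every homomorphism $F\to\SL_d(\C)$. In dimension two this is much weaker than conjugacy, by a theorem of Horowitz \cite{Horowitz}:

\begin{thm}
There are arbitrarily large sets of pairwise non-conjugate elements of $F$ that are $\SL_2$-trace equivalent.
\end{thm}

Non-conjugate pairs occur already among \emph{positive words}, that is, non-empty words in which no inverse appears: $a^2b^2ab$ and its reverse are an example.

Whether there is such a pair in dimension three is a folklore question; see Lawton, Louder and McReynolds \cite{LLM} and, for a recent mention, \cite[Problem 10.9]{Kapovich}. In \cite{LLM} it is shown that each conjugacy class is singled out by traces in some dimension that depends on the class. It is conjectured there that if non-conjugate $\SL_d$-trace equivalent pairs exist, then positive ones exist. We study the question for positive words and $d=3$, the least dimension in which traces could separate them.

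For a positive word $w$ and a tuple $Y=(Y_a)_{a\in A}$ of square matrices, let $w(Y)$ be the corresponding product.

\begin{df}\label{regular}
A positive word $w$ is \emph{singular} if $w(Y)$ is scalar for all $Y$ on some hypersurface in $M_2(\C)^A$, and \emph{regular} otherwise. In other words, $w$ is regular if the three polynomials
$$ w(Y)_{12},\qquad w(Y)_{21},\qquad w(Y)_{11}-w(Y)_{22} $$
have no non-constant common factor.
\end{df}

Being scalar is three conditions on a $2\times2$ matrix, so for a singular word these conditions cut out a set whose dimension is too large by two. Our result is

\begin{thm}\label{main}
Let $u$ be a regular positive word, or a positive power of one. Then every element of $F$ that is $\SL_3$-trace equivalent to $u$ is conjugate to $u$ \textup{(cf.\ Prop.\ \ref{isopen} and Thm.\ \ref{criterion})}.
\end{thm}

This falls short of a complete answer for positive words. There are singular words that are not proper powers, and our argument can break down for them (Ex.\ \ref{sing}). We do not know whether any of them has a non-conjugate $\SL_3$-trace companion.

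The difficulty is the following. If one expands the trace of $u$ around a tuple of equal diagonal $3\times3$ matrices, the terms of order three give the \emph{triple correlations} of the cyclic word $u$: the number of occurrences of each pattern of three letters at prescribed distances. Reconstruction from such correlations was studied by Gr\"unbaum and Moore \cite{GM} and by Radcliffe and Scott \cite{RS}, and Pebody \cite{Pebody} proved that triple correlations determine binary necklaces of odd length. In even length they are not enough, even for regular words (Ex.\ \ref{reg}). The same expansion needs $4\times4$ matrices to produce correlations of order four.

We obtain the relations of order four in dimension three, by coupling one $2\times2$ Jordan block to several different $1\times1$ blocks in turn (Section \ref{four}). To solve them (Section \ref{phases}) we use the Galois action on Fourier coefficients, an idea taken from \cite{GM}, together with a Teichm\"uller lift at the prime $2$.

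\begin{notation}
Throughout, $u=u_0u_1\cdots u_{n-1}$ is a positive word, with indices read in $\Z/n$.
\begin{enumerate}
\item $\zeta=e^{2\pi i/n}$, and $[a]$ is the basis vector of $\C^A$ belonging to the letter $a$;
\item $\hat u(k)=\sum_{i}\zeta^{ik}[u_i]\in\C^A$, for $k\in\Z/n$;
\item $S=\{k\in\Z/n:\hat u(k)\neq0\}$. This set contains $0$, and by Galois conjugation it is stable under multiplication by $(\Z/n)^*$.
\end{enumerate}
\end{notation}

\section{Trace equivalence and Fourier coefficients}

We first pass from traces on $\SL_3$ to characteristic polynomials of arbitrary matrices. The comparison of lengths in the proof goes back to \cite{Horowitz}.

\begin{prop}\label{charpoly}
Let $v\in F$ be cyclically reduced and $\SL_3$-trace equivalent to $u$. Then $v$ is a positive word with the same letter counts as $u$. Moreover, $u(X)$ and $v(X)$ have the same characteristic polynomial for all $X\in M_d(\C)^A$ with $d\le3$.
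\end{prop}

\begin{proof}
Diagonal representations show that $u$ and $v$ have the same image in $\Z^A$. Next, send each letter $a$ to $g_a\diag(t,t^{-1})g_a^{-1}\in\SL_2\subset\SL_3$, where the $g_a$ are chosen so that the $2|A|$ eigenlines are distinct. The trace of a cyclically reduced word of length $\ell$ is then a Laurent polynomial in $t$ of degree exactly $\ell$. Indeed, the coefficient of $t^\ell$ is the trace of a product of rank one projections, none of which kills the image of the cyclically next one. So $v$ has length $n$. Its total exponent sum is also $n$, so it is positive.

By homogeneity and continuity, $\tr u(X)=\tr v(X)$ for all $X\in M_3(\C)^A$. Applying this to the $3\times3$ matrices $\wedge^2X_a$ gives $\tr\wedge^2u(X)=\tr\wedge^2v(X)$. The determinants agree because the letter counts do. For $d<3$, pad the matrices with zeros.
\end{proof}

From here until the end of Section \ref{phases}, $v=v_0\cdots v_{n-1}$ is as in this proposition. The only consequence of trace equivalence that we still need is the next one.

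\begin{prop}\label{identity}
Let $Y\in M_2(\C)^A$, let $\lambda$ be an eigenvalue of $u(Y)$, and let $\kappa^n=\lambda$. Choose columns $B_a$ and rows $C_a$ of length two. For $w\in\{u,v\}$ put
$$ B^w=\sum_{i=0}^{n-1}Y_{w_0}\cdots Y_{w_{i-1}}B_{w_i}\kappa^{n-1-i},\qquad
C^w=\sum_{i=0}^{n-1}\kappa^iC_{w_i}Y_{w_{i+1}}\cdots Y_{w_{n-1}}. $$
Then
\begin{equation}\label{res}
C^u\adj\big(\lambda-u(Y)\big)B^u=C^v\adj\big(\lambda-v(Y)\big)B^v,
\end{equation}
where $\adj$ is the adjugate matrix.
\end{prop}

\begin{proof}
Let $s$ be a variable. For
$$ X_a=\begin{pmatrix}Y_a&sB_a\\ C_a&\kappa\end{pmatrix}\quad\text{we have}\quad
w(X)=\begin{pmatrix}w(Y)+O(s)&sB^w+O(s^2)\\ C^w+O(s)&\lambda+O(s)\end{pmatrix}. $$
Call the four blocks of $w(X)$, read row by row, $M,B,C,\mu$. Then
$$ \det\big(\lambda-w(X)\big)=(\lambda-\mu)\det(\lambda-M)-C\adj(\lambda-M)B. $$
By Proposition \ref{charpoly}, $\lambda$ is an eigenvalue of $w(Y)$ for both words, so the first term on the right is $O(s^2)$. Comparing the coefficients of $s$ for $w=u$ and $w=v$ gives (\ref{res}).
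\end{proof}

\begin{cor}\label{phase}
The support of $\hat v$ is $S$, and there is a function $c:S\to\Q(\zeta)^*$ with
$$ \hat v(k)=c(k)\,\hat u(k)\qquad(k\in S). $$
It satisfies $c(-k)=\overline{c(k)}=c(k)^{-1}$, and $c(tk)=\sigma_t(c(k))$ for $t\in(\Z/n)^*$, where $\sigma_t$ is the automorphism $\zeta\mapsto\zeta^t$.
\end{cor}

\begin{proof}
Let $\alpha,\beta$ be linear forms on $\C^A$, and let $e_1,e_2$ be the standard basis of $\C^2$. In (\ref{res}) take $Y_a=\diag(1,0)$, $\lambda=1$, $\kappa=\zeta^{-k}$, $B_a=\alpha([a])e_1$ and $C_a=\beta([a])e_1^T$. The adjugates are $\diag(1,0)$. As $\alpha$ and $\beta$ are arbitrary, we get
$$ \hat u(k)\otimes\hat u(-k)=\hat v(k)\otimes\hat v(-k). $$
On each side the second factor is the complex conjugate of the first. So $\hat u(k)$ and $\hat v(k)$ differ by a scalar of modulus one. The remaining assertions follow from $\sigma_t(\hat w(k))=\hat w(tk)$.
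\end{proof}

Replacing $v$ by a rotation multiplies $c$ by a character of $\Z/n$, and every character arises in this way. Our task is to show that $c$ is the restriction of a character.

\section{Relations of order four}\label{four}

For $k\in\Z/n$, let $D_k\in M_2(\C)^A$ be the tuple all of whose members are $\diag(\zeta^k,1)$. Then $u(D_k)$ is the identity matrix.

\begin{df}
A non-zero $k\in\Z/n$ is \emph{open} for $u$ if $D_k$ is a limit of tuples $Y$ for which $u(Y)$ is not diagonalizable.
\end{df}

\begin{prop}\label{isopen}
If $u=w^e$ with $w$ regular and $e\ge1$, then every non-zero $k\in S+S$ is open for $u$.
\end{prop}

\begin{proof}
Since $u$ has period $n/e$, the set $S$ lies in the subgroup defined by $\zeta^{kn/e}=1$, and so does $S+S$. Hence $w(D_k)$ is the identity. The discriminant of the characteristic polynomial of $w(Y)$ is a non-zero polynomial in $Y$ that vanishes at $D_k$. Let $Z$ be an irreducible component of its zero set that passes through $D_k$.

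As $w$ is regular, the points of the hypersurface $Z$ at which $w(Y)$ is scalar form a proper algebraic subset, which is nowhere dense in $Z$ for the complex topology. At all other points of $Z$ close to $D_k$, the matrix $w(Y)$ is invertible and not diagonalizable. The same then holds for $w(Y)^e$.
\end{proof}

The next proposition is the main step. Note that $k$ need not belong to $S$.

\begin{prop}\label{relation}
Let $k$ be open for $u$. Then the product $c(j)c(k-j)$ has the same value for all $j$ such that $j\in S$ and $k-j\in S$.
\end{prop}

\begin{proof}
Choose $Y^{(m)}\to D_k$ such that $u(Y^{(m)})$ is not diagonalizable, and let $\lambda_m$ be its double eigenvalue, so $\lambda_m\to1$. By Proposition \ref{charpoly}, the matrices
$$ N_m^w=w(Y^{(m)})-\lambda_m\qquad(w=u,v) $$
are both nilpotent. Hence $\adj(\lambda_m-w(Y^{(m)}))=N^w_m$. Put $r_m=\max(\|N_m^u\|,\|N_m^v\|)>0$. After passing to a subsequence, $N_m^w/r_m$ tends to a nilpotent matrix $N^w$, and $N^u$, $N^v$ are not both zero. A non-zero nilpotent matrix is not diagonal, so
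\begin{equation}\label{nonzero}
(N^u_{21},N^v_{21},N^u_{12},N^v_{12})\neq(0,0,0,0).
\end{equation}
All these choices have been made without reference to $j$.

Now fix $j$ with $j,k-j\in S$, and choose $\kappa_m\to\zeta^j$ with $\kappa_m^n=\lambda_m$. Apply (\ref{res}) to $(Y^{(m)},\lambda_m,\kappa_m)$, divide by $r_m$ and pass to the limit. This gives
$$ C^uN^uB^u=C^vN^vB^v, $$
where $B^w$ and $C^w$ are now evaluated at $Y=D_k$ and $\kappa=\zeta^j$. For $B_a=\alpha([a])e_1$ and $C_a=\beta([a])e_2^T$ we have
$$ B^w=\zeta^{-j}\alpha\big(\hat w(k-j)\big)e_1,\qquad C^w=\beta\big(\hat w(j)\big)e_2^T. $$
For $B_a=\alpha([a])e_2$ and $C_a=\beta([a])e_1^T$ we have
$$ B^w=\zeta^{-j}\alpha\big(\hat w(-j)\big)e_2,\qquad C^w=\zeta^{-k}\beta\big(\hat w(j-k)\big)e_1^T. $$
With Corollary \ref{phase}, the two choices yield
$$ N^u_{21}=c(j)c(k-j)\,N^v_{21},\qquad N^v_{12}=c(j)c(k-j)\,N^u_{12}. $$
By (\ref{nonzero}), at least one of $N^v_{21}$ and $N^u_{12}$ is non-zero. The corresponding equation expresses $c(j)c(k-j)$ independently of $j$.
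\end{proof}

\section{The phases modulo two}\label{phases}

By Proposition \ref{isopen}, Theorem \ref{main} is a special case of the following criterion.

\begin{thm}\label{criterion}
If every non-zero element of $S+S$ is open for $u$, then $v$ is a rotation of $u$.
\end{thm}

\begin{proof}
We have $S=-S$ and $c(-k)=c(k)^{-1}$. So by Proposition \ref{relation}, the formula
$$ \gamma(k-k')=c(k)/c(k')\qquad(k,k'\in S) $$
defines a function on $S-S$. It satisfies $\gamma(-x)=\gamma(x)^{-1}$, and
\begin{equation}\label{add}
\gamma(x+y)=\gamma(x)\gamma(y)\quad\text{if there is a $k$ with $k,\ k+x,\ k+x+y\in S$.}
\end{equation}
For a prime $p$, let $G_p$ be the Sylow $p$-subgroup of $\Z/n$ and let $k_p$ be the component of $k$ in $G_p$. Since $S$ is stable under $(\Z/n)^*$, an element $k\in S$ stays in $S$ when $k_p$ is replaced by any element of $G_p$ of the same order. Let $H_p$ be the cyclic group generated by all $k_p$ with $k\in S$. It is generated by one of them.

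\medskip\noindent\emph{Step 1: subgroups $P_p\subseteq G_p$ on which $\gamma$ is a character.}
For $p\ge5$ put $P_p=H_p$. Given $x,y\in P_p$, we can find $h$ such that $h$, $h+x$ and $h+x+y$ all generate $H_p$: if $H_p\neq0$, this excludes at most three of the $p$ classes modulo $pH_p$. So (\ref{add}) applies. For $p=3$ put $P_3=3H_3$. Then any generator $h$ of $H_3$ will do.

For $p=2$ put $P_2=(S-S)\cap G_2$, and suppose $P_2\neq\{0\}$. Write an element of $P_2$ of maximal order as $k-k'$ with $k,k'\in S$, where the order of $k_2$ is at least that of $k_2'$. Then $P_2\subseteq\langle k-k'\rangle$. Put $H=\langle k_2\rangle$. As $k+2H\subseteq S$, we have $2H\subseteq P_2$, and $\gamma$ is a character on $2H$.

If $k_2$ and $k_2'$ have the same order, then $k-k'\in2H$ and $P_2=2H$. Otherwise $k_2'\in2H$, so $k'+x\in S$ for every $x\in H\smallsetminus2H$, and $P_2=H$. In this case, let $x\in H\smallsetminus2H$. For $y\in2H$, (\ref{add}) applies with base point $k'$. For $y\in H\smallsetminus 2H$ we have
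$$ \gamma(x+y)=\frac{c(k'+x)}{c(k'-y)}=\frac{\gamma(x)}{\gamma(-y)}=\gamma(x)\gamma(y). $$
So in all cases $P_2$ is a subgroup on which $\gamma$ is a character.

The characters $\gamma|_{P_p}$ extend simultaneously to a character of $\Z/n$. After rotating $v$, we may therefore assume that
$$ \gamma=1\ \text{ on every }P_p. $$
For $p=2$ this says that $c(k)$ depends only on the odd part $k-k_2$ of $k$.

\medskip\noindent\emph{Step 2: after another rotation, $c\equiv1$ modulo $2$.}
Let $t\in(\Z/n)^*$ act trivially on all Sylow subgroups except $G_p$, and assume $t\equiv1\bmod3$ if $p=3$. Then $tk-k\in P_p$ for $k\in S$, so $\sigma_t(c(k))=c(tk)=c(k)$. If $3\nmid n$, such $t$ generate $(\Z/n)^*$. Then $c(k)$ is rational of modulus one, so $c(k)=\pm1\equiv1\bmod2$.

Suppose that $3\mid n$. Then we find $c(k)\in\Q(\omega)$, where $\omega$ is a primitive cube root of unity. Since $c(k)$ has norm one and $2$ is inert in $\Q(\omega)$, it is a unit of the local ring $\Z_{(2)}[\omega]$, whose residue field is $\F_4$. Let $\chi(k)\in\{1,\omega,\omega^2\}$ be the Teichm\"uller lift of its residue class.

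Let $t$ act as $-1$ on $G_3$ and trivially on the other Sylow subgroups. Then $\sigma_t$ is complex conjugation on $\Q(\omega)$, so
$$ c(k)^2=c(k)/c(tk)=\gamma(2k_3). $$
Squaring is injective on $\F_4^*$. Hence $\chi(k)$ depends only on $k_3$, and it equals $1$ if $k_3\in P_3$. If $H_3\neq0$, the elements of $H_3\smallsetminus P_3$ form two orbits under multiplication by integers congruent to $1$ modulo $3$, namely the two non-zero cosets of $P_3$. Where it is defined, $\chi$ is constant on each of them, and the two values are inverse to each other because $c(-k)=c(k)^{-1}$.

Thus $\chi(k)$ is the value at $k_3$ of a character of $H_3/P_3$. Extend this to a character of $G_3$ and rotate $v$ accordingly. Now $c(k)\in1+2\Z_{(2)}[\zeta]$ for all $k\in S$, and $c(k)$ still depends only on the odd part of $k$.

\medskip\noindent\emph{Step 3: conclusion.}
Let $G'\subseteq\Z/n$ be the subgroup of elements of odd order. For $q\in G'$, put $d(q)=c(k)-1$ if $q$ is the odd part of some $k\in S$, and $d(q)=0$ otherwise. By Fourier inversion on $G'$,
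$$ d(q)=\sum_{t\in G'}b_t\zeta^{tq},\qquad b_t=\frac1{|G'|}\sum_{q\in G'}d(q)\zeta^{-tq}. $$
Since $|G'|$ is odd, $b_t\in2\Z_{(2)}[\zeta]$. For $t\in G'$, the number $\zeta^{tk}$ depends only on the odd part of $k$. Therefore
$$ \hat v(k)-\hat u(k)=\sum_{t\in G'}b_t\zeta^{tk}\,\hat u(k) $$
for all $k\in\Z/n$, both sides being zero outside $S$. Equivalently,
$$ [v_i]-[u_i]=\sum_{t\in G'}b_t[u_{i-t}]\qquad(i\in\Z/n). $$
The coordinates on the left are $0$ or $\pm1$. Those on the right lie in the proper ideal $2\Z_{(2)}[\zeta]$ of $\Z_{(2)}[\zeta]$. So they vanish, and $v_i=u_i$ for all $i$.
\end{proof}

\section{Regular and singular words}

We end with some information on the hypothesis of Theorem \ref{main}.

\begin{prop}\label{degree}
Let the positive word $w$ contain the letter $a$ exactly $n_a$ times, and put $m=\gcd_a n_a$. If $w(Y)$ is scalar on the irreducible hypersurface $\varphi=0$, then there is an integer $r$ with $0<r<m$ such that $\varphi$ is homogeneous of degree $rn_a/m$ in $Y_a$ for every $a$.
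\end{prop}

\begin{proof}
The polynomial $\varphi$ divides $w(Y)_{11}-w(Y)_{22}$, so it is homogeneous in each $Y_a$. Its restriction to the tuples $Y_a=\diag(x_a,y_a)$ divides
$$ \prod_ax_a^{n_a}-\prod_ay_a^{n_a}=\prod_{\eta^m=1}\Big(\prod_ax_a^{n_a/m}-\eta\prod_ay_a^{n_a/m}\Big). $$
The factors on the right are irreducible, so up to a constant the restriction is a product of $r>0$ of them. The map $Y\mapsto w(Y)$ is a submersion at the tuple of identity matrices. Hence $\varphi$ does not vanish there, and the factor with $\eta=1$ does not occur.
\end{proof}

In particular, a singular word has $m>1$. The converse fails, and the next example shows that Theorem \ref{main} covers words that triple correlations do not determine.

\begin{example}\label{reg}
Let
$$ W=PQ^2P^3QP^2Q^3,\qquad W'=PQ^3P^2QP^3Q^2, $$
and let $w,w'$ be obtained by substituting $P=abc$ and $Q=acb$. These are not rotations of each other. Encode $W$ by $\varepsilon:\Z/12\to\{\pm1\}$. Then $\varepsilon(t+6)=-\varepsilon(t)$, and $W'$ corresponds to the reverse of $\varepsilon$. On the $t$-th block of $w$, the indicator function of each letter is an affine function of $\varepsilon(t)$. In a triple correlation the terms of odd degree in $\varepsilon$ cancel, and those of degree two involve only the autocorrelation of $\varepsilon$. So $w$ and $w'$ have the same triple correlations.

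We claim that $w$ is regular, so that $w$ and $w'$ are not $\SL_3$-trace equivalent.

First, $W$ is regular as a word in the letters $P,Q$. Suppose it is scalar on an irreducible hypersurface $\varphi=0$. By Proposition \ref{degree}, $\varphi$ has positive degree in both letters. So $P$ and $Q$ are generically invertible on the hypersurface, and all rotations of $W$ are scalar on it too. Substitute $P=xy$, with $x$ a column and $y$ a row, and put $t_i=yQ^ix$. The polynomials $t_0,\dots,t_3$ are irreducible and pairwise non-proportional. Three of the rotations of $W$ become
$$ t_0^3t_1t_2\cdot xyQ^3,\qquad t_0^3t_1t_3\cdot xyQ^2,\qquad t_0^3t_2t_3\cdot xyQ. $$
The two off-diagonal entries of $xyQ^i$ are coprime. Hence $\varphi(xy,Q)$ divides $t_0^3$, which does not involve $Q$. This is a contradiction.

Now suppose that $w$ is scalar on an irreducible hypersurface $\varphi=0$. Again $\varphi$ has positive degree in all three letters. So for generic $(Y_b,Y_c)$ there is a three-dimensional set of invertible matrices $P=Y_aY_bY_c$ for which $W(P,PC)$ is scalar, where $C=(Y_bY_c)^{-1}Y_cY_b$. These commutators $C$ are dense in $\SL_2(\C)$. Thus $W$ is scalar on a six-dimensional set of invertible pairs $(P,Q)$ with $\det P=\det Q$. Rescaling $Q$ gives a hypersurface in $M_2(\C)^2$, contrary to the regularity of $W$.
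\end{example}

The last example shows where the method stops.

\begin{example}\label{sing}
The word $u=(ab)^2(ba)^2$ is not a proper power. It is singular: by Cayley--Hamilton, both squares are scalar when $\tau=\tr(Y_aY_b)$ vanishes.

The hypothesis of Theorem \ref{criterion} fails as well. Here $n=8$ and $1\in S$, so $2\in S+S$, and $\tau$ vanishes at $D_2$. The function $u(Y)_{11}-u(Y)_{22}$ has non-zero differential at $D_2$, so its quotient by $\tau$ does not vanish there. The quotient $u(Y)_{12}/\tau$ vanishes on all diagonal tuples. Hence, near $D_2$, the discriminant of $u(Y)$ is $\tau^2$ times a unit. So $u(Y)$ is scalar wherever it has a double eigenvalue near $D_2$, and $2$ is not open. A treatment of all positive words would need a substitute for Proposition \ref{relation} at such frequencies.
\end{example}

\begin{thebibliography}{9}

\bibitem{GM}
F.~A. Gr\"unbaum and C.~C. Moore, \emph{The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets}, Acta Cryst. A \textbf{51} (1995), 310--323.

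\bibitem{Horowitz}
R.~D. Horowitz, \emph{Characters of free groups represented in the two-dimensional special linear group}, Comm. Pure Appl. Math. \textbf{25} (1972), 635--649.

\bibitem{Kapovich}
I.~Kapovich, \emph{On quantitative aspects of trace polynomials}, preprint (2026), arXiv:2605.25265.

\bibitem{LLM}
S.~Lawton, L.~Louder and D.~B. McReynolds, \emph{Decision problems, complexity, traces, and representations}, Groups Geom. Dyn. \textbf{11} (2017), 165--188.

\bibitem{Pebody}
L.~Pebody, \emph{Reconstructing odd necklaces}, Combin. Probab. Comput. \textbf{16} (2007), 503--514.

\bibitem{RS}
A.~J. Radcliffe and A.~D. Scott, \emph{Reconstructing subsets of $\Z_n$}, J. Combin. Theory Ser. A \textbf{83} (1998), 169--187.

\end{thebibliography}

\end{document}
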